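\documentclass[pra,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Rigorous bound and limiting values of the two-body contact\\
in two-dimensional trapped mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-body contact of harmonically trapped two-dimensional mixtures with zero-range interactions is analyzed without approximation, for any particle number, masses and statistics. The contact of every eigenstate, and the time-averaged contact of any other state, is proven to stay below a constant multiple of the contact of one trapped dimer. The constant depends on neither the energy nor the scattering lengths. At high energy the contact can only approach averages of the contacts of trapped subclusters. For generic scattering lengths its accumulation points are exactly these cluster values. For three atoms this gives the upper envelope of the contact in closed form. The envelope lies strictly above the known deep-dimer estimate, reduces to it at small scattering length, and is the highest of an infinite sequence of plateaus.
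\end{abstract}
\maketitle

\section{Introduction}

Optical microtraps can hold a prescribed number of atoms in two dimensions (2D), with interactions that are tunable over a wide range~\cite{Bayha}. The short-range correlations of such systems are summarized by Tan's two-body contact. It fixes the tail of the momentum distribution and the response of the energy to a change of the scattering length~\cite{Tan,WernerCastin}, and it has been measured in planar Fermi and Bose gases~\cite{Frohlich,Zou}.

In free space, the contacts of 2D trimers were obtained in Ref.~\cite{Bellotti}. A trap adds infinitely many atom-dimer and trap states~\cite{Liu}. Bougas, Mistakidis, Giannakeas and Schmelcher~\cite{Bougas} computed their contacts for two identical bosons (BBX) or fermions (FFX) and a third atom. They observed that the two-body contact of these states oscillates below an upper bound. They reproduced this bound numerically in a semiclassical approximation, and for a small 2D scattering length $a$ they estimated it as
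\begin{equation}
\cD_2\approx 16\pi e^{-2\gamma}/a^2, \label{eq:old}
\end{equation}
where $\gamma$ is Euler's constant. The contacts after a quench were studied subsequently~\cite{Bougas2}. The evidence for the bound consists of finitely many three-body eigenstates and of approximations that drop the coupling between channels. To our knowledge, it has remained open whether the contact is bounded over the whole spectrum, what the exact envelope is, and what happens for more atoms.

The free-space zero-range Hamiltonian has been constructed rigorously for any particle number $N$~\cite{DFT,DR,GQT,GH}, and recent work addresses the growth of its ground-state energy with $N$~\cite{LiWang,FS}. The estimates behind these constructions are made at large negative energies. They control the contact only by a quantity that grows with the energy of the state.

Here all three questions are answered. We first prove an energy-independent bound on the contact, valid for every $N$ and every state. We then determine which values the contact approaches in highly excited eigenstates. For three atoms the outcome is a closed formula that replaces both Eq.~\eqref{eq:old} and the semiclassical construction.

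The proofs adapt several known ideas. Time-integrated estimates belong to Kato's smoothness method~\cite{Kato66}, which Iorio and O'Carroll applied to weakly coupled $N$-body systems~\cite{IO}. Our central inequality uses an elementary form of Herz's majorization principle~\cite{Herz}. Averaging over a period to study high-lying levels follows Weinstein~\cite{Weinstein}. The algebra of cluster operators is of the graded type used to locate $N$-body continuum thresholds~\cite{ABG,GI}, and the splitting of limit states is related to Lewin's geometric limits~\cite{Lewin}. The atom-plus-dimer picture of trapped levels is itself familiar~\cite{Liu,Daily}.

Section~\ref{sec:H} defines the model, and Sec.~\ref{sec:spec} introduces the two-body levels and the cluster states. The results are presented in Sec.~\ref{sec:res}, and their limitations are discussed in Sec.~\ref{sec:sum}. Appendices~\ref{ap:A} and~\ref{ap:B} prove the bound, Appendices~\ref{ap:C} and~\ref{ap:D} establish the limiting values, and Appendix~\ref{ap:E} collects two-body inequalities.

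\section{Hamiltonian and zero-range framework}\label{sec:H}

Consider $N$ atoms of masses $m_i$ in an isotropic 2D trap with a common frequency $\omega$. Energies are measured in units of $\hbar\omega$ and times in units of $1/\omega$. We remove the center of mass and use mass-scaled Jacobi coordinates $x\in\mathbb R^{2N-2}$. The noninteracting Hamiltonian and its resolvent are
\begin{equation}
H_0=\tfrac12(-\nabla^2+x^2),\qquad G(z)=(H_0-z)^{-1}.
\end{equation}
The spectrum of $H_0$ consists of integers.

For a pair $\alpha=(ij)$ with reduced mass $\mu_\alpha$, let $\ell_\alpha=\sqrt{\hbar/\mu_\alpha\omega}$ and $x_\alpha=(\bm r_i-\bm r_j)/\ell_\alpha$. Write $H_0=h^\alpha+h_\alpha$, where $h^\alpha$ is the oscillator in $x_\alpha$ and $h_\alpha$ acts on the other coordinates. The $s$-wave eigenstates $\phi_n$ of $h^\alpha$ have energies $2n+1$, and all satisfy $\phi_n(0)=\pi^{-1/2}$. We denote by $\tau_\alpha$ the restriction of a function to the collision plane $x_\alpha=0$.

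The interaction with scattering length $a_\alpha$ is the boundary condition
\begin{equation}
\Psi=-\frac{\xi_\alpha}{\pi}\ln\frac{r_{ij}}{a_\alpha}+o(1),\qquad r_{ij}\to0, \label{eq:BC}
\end{equation}
where $\xi_\alpha$ is a function on the collision plane. The free dimer has binding energy $B_\alpha=2e^{-2\gamma}\ell_\alpha^2/a_\alpha^2$. Noninteracting pairs, such as identical fermions, are omitted from all sums over $\alpha$. The scattering lengths depend only on the species, and exchange symmetry is imposed by restriction to the appropriate subspace.

We put Eq.~\eqref{eq:BC} into its standard operator form~\cite{DFT,GH}. Collect the $\tau_\alpha$ and $\xi_\alpha$ into vectors $\tau$ and $\xi$, and write $\Psi=\Phi+G(z)\tau^\dagger\xi$ with $\Phi$ in the domain of $H_0$. Near the origin the Green's function of $h^\alpha$ at energy $\zeta$ behaves as $-[\ln x_\alpha^2+\psi(\frac{1-\zeta}{2})+2\gamma]/2\pi$, where $\psi$ is the digamma function~\cite{Busch}. The boundary condition therefore becomes
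\begin{equation}
\tau\Phi=\Gamma(z)\xi,\qquad \Gamma=T^{-1}-W. \label{eq:STM}
\end{equation}
Here $T$ is diagonal in the pair index and $W$ is off-diagonal:
\begin{align}
T_\alpha(z)&=t_\alpha(z-h_\alpha),\qquad W_{\alpha\beta}(z)=\tau_\alpha G(z)\tau_\beta^\dagger,\\
t_\alpha(\zeta)&=\frac{2\pi}{\psi(\frac{1-\zeta}{2})-\ln(B_\alpha/2)}.
\end{align}
The Hamiltonian acts by $(H-z)\Psi=(H_0-z)\Phi$, so its resolvent is
\begin{equation}
R(z)=G+G\tau^\dagger\,\Gamma^{-1}\tau G. \label{eq:R}
\end{equation}
Appendix~\ref{ap:B} confirms that $H$ is self-adjoint and bounded below, with discrete spectrum.

For a normalized state we define the dimensionless contacts
\begin{equation}
\cC_\alpha=\frac{\|\xi_\alpha\|^2}{2\pi},\qquad \cC_w=\sum_\alpha w_\alpha\cC_\alpha .
\end{equation}
The real weights $w_\alpha$ depend only on the species of the pair. We write $\cC$ when all $w_\alpha=1$. The contact of Ref.~\cite{Bougas} between species $\sigma$ and $\sigma'$ is
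\begin{equation}
\cD_2^{\sigma\sigma'}=\frac{8\pi}{\ell_{\sigma\sigma'}^2}\sum_{\alpha\ \text{of type}\ \sigma\sigma'}\cC_\alpha . \label{eq:D2}
\end{equation}

\section{Two-body spectrum and cluster states}\label{sec:spec}

For $N=2$ the interacting levels are the poles of $t_\alpha$~\cite{Busch}. They are $\mathcal E_n=1-2\nu_n$, where
\begin{equation}
\psi(\nu_n)=\ln(B/2)=2\ln(\ell/a)-2\gamma . \label{eq:nu}
\end{equation}
There is one root $\nu_0>0$ and one root $\nu_n\in(-n,1-n)$ for each $n\ge1$. Their contacts are
\begin{equation}
\cC^{(n)}(B)=-\frac{\partial\mathcal E_n}{\partial\ln B}=\frac{2}{\psi'(\nu_n)} . \label{eq:Cn}
\end{equation}
All other two-body levels have integer energy and zero contact. Appendix~\ref{ap:E} shows that $\cC^{(0)}>\cC^{(n)}$ for $n\ge1$, that $\cC^{(n)}\to0$ as $n\to\infty$, and that $\cC^{(0)}>B$. Moreover, $\cC^{(0)}\simeq B$ for large $B$ and $\cC^{(0)}\simeq2/\ln^2B$ for small $B$.

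For general $N$, a \emph{cluster state} $q$ is a partition of the atoms into at least two clusters, together with one eigenstate of the trapped relative motion of each cluster. Each of these eigenstates must have the exchange symmetry of the atoms in its cluster. The energy $e(q)$ and the contact $\cC_w(q)$ are the sums over the clusters, and single atoms contribute zero to both.

\section{Bounds and limiting values of the Tan contact}\label{sec:res}

\subsection{Upper bound for arbitrary states}

The geometry of two collision planes enters through one number $\kappa_{\alpha\beta}$. For disjoint pairs $\kappa_{\alpha\beta}=1$. For $\alpha=(ij)$ and $\beta=(ik)$,
\begin{align}
\kappa_{\alpha\beta}&=\frac2\pi\Big[\mathrm K(c)+\mathrm K\big(\sqrt{1-c^2}\big)\Big], \label{eq:kappa}\\
c^2&=\frac{m_jm_k}{(m_i+m_j)(m_i+m_k)},
\end{align}
where $\mathrm K(c)$ is the complete elliptic integral of the first kind with modulus $c$. Set $\Lambda=2\pi\max_\alpha\sum_{\beta\ne\alpha}\kappa_{\alpha\beta}$ and $B=\max_\alpha B_\alpha$.

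\emph{Result 1.} Choose any $\eta>0$ such that
\begin{equation}
\lambda\equiv\ln\frac{\eta}{B}-\frac{2\pi}{\eta}-\frac{\Lambda}{1-e^{-\pi\eta}}>0 . \label{eq:lambda}
\end{equation}
For every normalized $\Psi$ in the domain of $H$, the contact $\cC(t)$ of $e^{-itH}\Psi$ obeys
\begin{equation}
2\eta\int_0^\infty\! dt\,e^{-2\eta t}\,\cC(t)\le\frac{N(N-1)(1+2\pi\eta)}{\lambda^2}. \label{eq:bound}
\end{equation}
In particular, there is a constant $C_N$, depending only on $N$ and the mass ratios, such that every eigenstate satisfies
\begin{equation}
\cC\le C_N\,\cC^{(0)}(B). \label{eq:bound2}
\end{equation}

The proof is given in Appendix~\ref{ap:B}. The right-hand sides do not involve the energy. Equation~\eqref{eq:bound2} thus covers trimers, atom-dimer states and trap states alike, and it holds in thermal ensembles at any temperature. Equation~\eqref{eq:bound} extends by continuity to all normalizable states, such as a noninteracting state just after a quench.

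At weak binding, the choice $\eta=|\ln B|^{-1/2}$ turns Eq.~\eqref{eq:bound} into $\cC\le[1+o(1)]N(N-1)/\ln^2B$ for all eigenstates. This coefficient is exact for $N=2$. For $N$ bosons it equals the ground-state value of first-order perturbation theory.

\subsection{Limiting values at high energy}

Let $\Psi_j$ be any orthonormal eigenbasis of $H$ with the prescribed exchange symmetry, ordered by the energies $E_j$.

\emph{Result 2.} For all $N$, masses and scattering lengths:

(i) The accumulation points of $E_j$ modulo 1 are exactly the cluster energies $e(q)$ modulo 1.

(ii) Suppose that along a subsequence $E_j\to\theta$ modulo 1 and $\cC_w(\Psi_j)$ converges. Then
\begin{equation}
\lim\cC_w(\Psi_j)=\sum_q p_q\,\cC_w(q),\qquad \sum_qp_q=1, \label{eq:avg}
\end{equation}
with $p_q\ge0$, where only cluster states with $e(q)=\theta$ modulo 1 contribute. In particular, $\limsup_j\cC_w(\Psi_j)\le\sup_q\cC_w(q)$.

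(iii) Vary the interactions along the line $B_\alpha\to B_\alpha e^{bw_\alpha}$. For all but countably many real $b$, the accumulation points of $\cC_w(\Psi_j)$ are exactly the numbers $\cC_w(q)$, and
\begin{equation}
\limsup_{j\to\infty}\cC_w(\Psi_j)=\max_q\cC_w(q). \label{eq:limsup}
\end{equation}

The proof occupies Appendices~\ref{ap:C} and~\ref{ap:D}. Physically, a highly excited state breaks into clusters whose fast relative motion carries an integer energy and no contact. The envelope for $N$ atoms is therefore fixed by systems of fewer atoms. Values between the cluster contacts can persist only where two cluster energies differ by an integer.

\subsection{Exact envelope for three-body mixtures}

For $N=3$ a cluster state contains at most one pair. Result 2, Eq.~\eqref{eq:D2} and Eq.~\eqref{eq:Cn} then single out the plateaus
\begin{equation}
\cD^{(n)}=\frac{16\pi}{\ell^2\,\psi'(\nu_n)},\qquad n=0,1,2,\dots, \label{eq:plateau}
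\end{equation}
where $\nu_n$ solves Eq.~\eqref{eq:nu} with $\ell=\ell_{\sigma\sigma'}$ and $a=a_{\sigma\sigma'}$.

\emph{Result 3.} Let $\sigma\sigma'$ be BX or BB in a BBX mixture, or FX in an FFX mixture, with any mass ratio. At all scattering lengths and for every $\delta>0$, only finitely many $\Psi_j$ have $\cD_2^{\sigma\sigma'}>\cD^{(0)}+\delta$. For all but countably many $a_{\sigma\sigma'}$, with any other scattering length held fixed, the accumulation points of $\cD_2^{\sigma\sigma'}$ are exactly
\begin{equation}
0,\ \cD^{(0)},\ \cD^{(1)},\ \cD^{(2)},\dots
\end{equation}
The same holds in each sector of fixed total angular momentum $L$.

The last statement, derived in Appendix~\ref{ap:D}, includes the sectors $L=0$ and $L=1$ studied in Ref.~\cite{Bougas}. The exact envelope is thus $\cD^{(0)}$, the contact of the trapped dimer in its ground state. Its ratio to Eq.~\eqref{eq:old} is
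\begin{equation}
\frac{\cD^{(0)}}{16\pi e^{-2\gamma}/a^2}=\frac{1}{\psi'(\nu_0)\,e^{\psi(\nu_0)}}>1 . \label{eq:ratio}
\end{equation}
At every generic scattering length, infinitely many eigenstates therefore exceed Eq.~\eqref{eq:old}. The asymptotic forms of $\psi$ give
\begin{align}
\cD^{(0)}&=\frac{16\pi e^{-2\gamma}}{a^2}\Big[1+\frac{e^{4\gamma}a^4}{24\,\ell^4}+\dots\Big], & a&\ll\ell,\\
\cD^{(0)}&\simeq\frac{4\pi}{\ell^2\ln^2(a/\ell)}, & a&\gg\ell .
\end{align}
Equation~\eqref{eq:old} is recovered as the leading term for a deep dimer. The ratio~\eqref{eq:ratio} equals $8e^\gamma/\pi^2\approx1.44$ at $a=2e^{-\gamma/2}\ell\approx1.5\,\ell$, and it diverges as $a/\ell\to\infty$. The masses enter the envelope only through $\ell$, and the statistics does not enter.

\section{Summary and outlook}\label{sec:sum}

The upper bound on the two-body contact, previously seen numerically for three atoms, has been proven for any number of trapped atoms in 2D and extended to time averages in arbitrary states. At high energy the contact generically settles on the values of the trapped subclusters. For three atoms these are the plateaus of Eq.~\eqref{eq:plateau}, the highest of which is the exact envelope.

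The results have several limitations. The constant $C_N$ is far from optimal. For fixed species it grows as $e^{O(N^2)}$, although some exponential growth is to be expected for bosons~\cite{HS,LiWang}. Results 2 and 3 give no rate of convergence. Trimers and low-lying atom-dimer states may lie above the envelope, and for them only Result 1 applies. The three-body contact has not been treated. Natural next steps are to obtain the convergence rate and to allow different trap frequencies for different species, which removes the periodicity used here.

\appendix

\section{Coupling between two collision planes}\label{ap:A}

For a single plane,
\begin{equation*}
\tau_\alpha e^{-iuH_0}\Psi=\frac{e^{-iuh_\alpha}}{\sqrt\pi}\sum_ne^{-iu(2n+1)}\langle\phi_n|\Psi\rangle ,
\end{equation*}
where the bracket integrates over $x_\alpha$ only. The norm of this function is $\pi$-periodic in $u$, and Parseval's identity gives
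\begin{equation}
\int_0^\pi du\,\|\tau_\alpha e^{-iuH_0}\Psi\|^2\le\|\Psi\|^2 . \label{eq:one}
\end{equation}
For two planes $\alpha\ne\beta$ we prove
\begin{equation}
\int_0^\pi du\,|\langle f,\tau_\alpha e^{-iuH_0}\tau_\beta^\dagger g\rangle|\le\kappa_{\alpha\beta}\|f\|\|g\| . \label{eq:two}
\end{equation}

Choose a second Jacobi vector $y$ such that, up to a sign, $x_\beta=c\,x_\alpha+s\,y$ with $s=\sqrt{1-c^2}>0$. Here $c=0$ for disjoint pairs. Put $y'=-s\,x_\alpha+c\,y$, and call the remaining coordinates $v$. Then $f=f(y,v)$ and $g=g(y',v)$. We regard both as functions on $\mathbb R^2$ with values in $L^2(dv)$, and $|\cdot|$ denotes the norm in that space. Below, $h$ is the 2D oscillator.

It suffices to take finite combinations of oscillator states for $f$ and $g$. The matrix element is then a Gaussian integral. It is a rational function of $e^{-iu}$ whose denominator is a power of $1-c^2e^{-2iu}$, so there is no singular contribution at $u\in\pi\mathbb Z$.

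\subsection{Disjoint pairs}

For $c=0$ the modulus of the matrix element is at most $|(e^{iuh}f)(0)|\,|(e^{-iuh}g)(0)|$. The Cauchy--Schwarz inequality and Eq.~\eqref{eq:one} give Eq.~\eqref{eq:two} with $\kappa_{\alpha\beta}=1$.

\subsection{Pairs with a common atom}

Let $0<u<\pi$, $r=\cot u$ and $\varrho=c/\sin u$. Mehler's formula for the oscillator propagator shows that $\tau_\alpha e^{-iuH_0}\tau_\beta^\dagger$ equals $S_u/(2\pi ic\sin u)$ times a unitary operator acting on $v$ alone. The operator $S_u$ is unitary, with kernel
\begin{equation}
S_u(y,y')=\frac{\varrho}{2\pi i}\exp\Big[\frac{ir}{2}(y^2+y'^2)-i\varrho\,y\cdot y'\Big].
\end{equation}

For a function $F(y)$ with angular-momentum components $F_l$, define the quadratic form
\begin{equation}
\mathcal N[F]=|F(0)|^2+\sum_{l\ne0}\frac{|l|}{\pi}\int d^2y\,\frac{|F_l(y)|^2}{y^2}.
\end{equation}
It is unchanged by radial phase factors, by rescaling the argument of $F$, and by unitary operators acting on $v$. It equals $1/\pi$ for every normalized oscillator eigenstate of definite $l$, because $\langle y^{-2}\rangle=1/|l|$ for $l\neq0$. Levels with equal $l$ differ by even integers. Hence $\int_0^\pi\mathcal N[e^{-iuh}f]\,du=\|f\|^2$.

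Let $f_p$ be the unitary Fourier transform of $e^{ipy^2/2}f(y)$, and set $\Theta_f(p)=\mathcal N[f_p]^{1/2}$. Up to a radial phase, $e^{-iuh}f$ equals $f_{\cot u}(y/\sin u)/\sin u$. The last identity and its polarized form therefore give
\begin{equation}
\int_{\mathbb R}\Theta_f^2\,dp=\|f\|^2,\qquad |\langle f,g\rangle|\le\int_{\mathbb R}\Theta_f\Theta_g\,dp . \label{eq:herz}
\end{equation}
A Gaussian integration yields
\begin{align}
(S_ug)_p(k)&=\frac{\varrho}{p+r}\,e^{-\frac{ik^2}{2(p+r)}}\,g_{p'}\Big(\frac{\varrho k}{p+r}\Big),\\
p'&=r-\frac{c^2(1+r^2)}{p+r}. \label{eq:pprime}
\end{align}
Thus $\Theta_{S_ug}(p)=\varrho\,\Theta_g(p')/|p+r|$. By Eq.~\eqref{eq:herz}, the left side of Eq.~\eqref{eq:two} is at most
\begin{equation}
\frac1{2\pi}\iint\frac{dr\,dp}{|p+r|}\,\Theta_f(p)\Theta_g(p') . \label{eq:mid}
\end{equation}

At fixed $p$, Eq.~\eqref{eq:pprime} is the quadratic equation $s^2r^2+(p-p')r-pp'-c^2=0$ for $r$. Its discriminant
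\begin{equation}
\mathcal Q=p^2+p'^2-2(c^2-s^2)pp'+4c^2s^2
\end{equation}
is positive. On each of the two branches, $|dr|/|p+r|=|dp'|/\sqrt{\mathcal Q}$. Expression~\eqref{eq:mid} thus equals $\pi^{-1}\iint\Theta_f(p)\Theta_g(p')\,\mathcal Q^{-1/2}dp\,dp'$.

Dropping $4c^2s^2$ enlarges the kernel and makes it homogeneous of degree $-1$. The Schur test with weight $|p|^{-1/2}$ bounds its norm by
\begin{equation}
\int_{\mathbb R}\frac{|p|^{-1/2}\,dp}{\sqrt{1+p^2-2(c^2-s^2)p}}=2\mathrm K(c)+2\mathrm K(s).
\end{equation}
The two terms follow from the substitutions $p=\pm\tan^2(\varphi/2)$. This proves Eq.~\eqref{eq:two}.

\section{Derivation of the upper bound}\label{ap:B}

Let $z=E+i\eta$ with $\eta>0$, so that $G(z)=i\int_0^\infty e^{izu}e^{-iuH_0}du$. Up to a sign, $e^{-i\pi H_0}$ is the parity operator. Equation~\eqref{eq:two} therefore holds on every interval $[n\pi,(n+1)\pi]$, and summing over $n$ gives $\|W_{\alpha\beta}(z)\|\le\kappa_{\alpha\beta}/(1-e^{-\pi\eta})$. Consequently, for all real $E$,
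\begin{equation}
\|W(z)\|\le\frac{\Lambda_\eta}{2\pi},\qquad \Lambda_\eta=\frac{\Lambda}{1-e^{-\pi\eta}} .
\end{equation}

For nonreal $\nu$ one has
\begin{equation*}
\psi(\nu)-\ln\nu=\sum_{n\ge0}\int_0^1du\Big[\frac1{\nu+n+u}-\frac1{\nu+n}\Big].
\end{equation*}
The modulus of the right side is at most $\int_0^\infty|\nu+u|^{-2}du\le\pi/|\mathrm{Im}\,\nu|$. For $\mathrm{Im}\,\zeta=\eta$ it follows that
\begin{equation}
\frac{2\pi}{|t_\alpha(\zeta)|}\ge\ln\frac{|1-\zeta|}{B_\alpha}-\frac{2\pi}{\eta}\ge\lambda+\Lambda_\eta . \label{eq:t}
\end{equation}
If $\lambda>0$, the Neumann series converges uniformly in $E$:
\begin{equation}
\Gamma^{-1}=\sum_{k\ge0}T(WT)^k,\qquad \|\Gamma^{-1}\|\le\frac{2\pi}{\lambda}. \label{eq:neu}
\end{equation}

We can now check that $H$ is well defined. The identities $\Gamma(z)^\dagger=\Gamma(\bar z)$ and
\begin{equation}
\Gamma(z)-\Gamma(z')=(z'-z)\,\tau G(z)G(z')\tau^\dagger \label{eq:diff}
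\end{equation}
imply that $R(z)^\dagger=R(\bar z)$ and that $R$ obeys the resolvent equation. If $R\Psi=0$, then $\Psi=-\tau^\dagger\xi$ for some $\xi$. This is supported on the collision planes, so $\Psi=0$. Hence $R$ is the resolvent of a self-adjoint operator~\cite{Posilicano}.

On the eigenspace $h_\alpha=\epsilon$, which is finite dimensional, $\tau_\alpha G$ has squared norm $\pi^{-1}\sum_n|2n+1+\epsilon-z|^{-2}$. This tends to zero as $\epsilon\to\infty$, so $\tau G$ and $R$ are compact. Finally, Eq.~\eqref{eq:diff} with $z'=z+i$ shows that $W(z)$ stays bounded as $z\to-\infty$ along the real axis, while $\|T\|\to0$. Thus $\Gamma(z)$ is invertible there, and $H$ is bounded below.

Plancherel's theorem and Eq.~\eqref{eq:one} give
\begin{equation}
\int dE\,\|\tau G(E\pm i\eta)\Psi\|^2\le\frac{\pi N(N-1)}{1-e^{-2\pi\eta}}\|\Psi\|^2 . \label{eq:kato}
\end{equation}
Let $\xi(t)$ be the amplitude of $e^{-itH}\Psi$. Its transform $i\int_0^\infty e^{izt}\xi(t)\,dt$ is the amplitude of $R(z)\Psi$, which is $\Gamma^{-1}\tau G\Psi$. Using Plancherel's theorem again, together with Eqs.~\eqref{eq:neu} and~\eqref{eq:kato},
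\begin{align}
2\eta\int_0^\infty\! e^{-2\eta t}\cC(t)\,dt&=\frac{\eta}{2\pi^2}\int dE\,\|\Gamma^{-1}\tau G\Psi\|^2\nonumber\\
&\le\frac{N(N-1)}{\lambda^2}\,\frac{2\pi\eta}{1-e^{-2\pi\eta}} .
\end{align}
The last fraction is at most $1+2\pi\eta$, which proves Eq.~\eqref{eq:bound}.

For an eigenstate the left side equals $\cC$. Put $\Lambda_*=2\pi+\Lambda/(1-e^{-\pi})$ and $\eta=\max(1,Be^{1+\Lambda_*})$, so that $\lambda\ge\ln(\eta/B)-\Lambda_*\ge1$. The bound is then $O(B)$ for large $B$, $O(\ln^{-2}B)$ for small $B$, and bounded in between. The function $\cC^{(0)}(B)$ is positive and continuous, with the same two limiting forms. This proves Eq.~\eqref{eq:bound2}.

\section{Cluster structure of the one-period propagator}\label{ap:C}

In this appendix the atoms are treated as distinguishable.

\subsection{Algebra of cluster operators}

For a partition $P$, let $X^P$ be the space of coordinates internal to its clusters. The Hilbert space factorizes as $\cH^P\otimes\cH_P$, with $\cH^P=L^2(X^P)$. Let $h^P$ be the oscillator on $\cH^P$, and let $\cA_P$ be the set of compact operators on $\cH^P$, tensored with the identity. For the partition into single atoms, $\cA_P$ consists of the multiples of the identity.

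We write $P'\le P$ if $P'$ refines $P$. The finest partition above both $P$ and $P'$ is denoted by $P\vee P'$, and $X^{P\vee P'}=X^P+X^{P'}$. Then
\begin{equation}
\cA_P\,\cA_{P'}\subset\cA_{P\vee P'} . \label{eq:graded}
\end{equation}
To see this, note that the operators $Ae^{-h^P}$ with $A$ bounded on $\cH^P$ are dense in $\cA_P$, and likewise the $e^{-h^{P'}}A'$ in $\cA_{P'}$. Let $O$ and $O'$ project onto $X^P$ and $X^{P'}$. Up to a constant, $e^{-h^P}e^{-h^{P'}}$ is the second quantization of $e^{-O}e^{-O'}$. On $X^P+X^{P'}$ this matrix has norm less than one, since no nonzero vector there is orthogonal to both subspaces. Its second quantization decays exponentially with the number of quanta, and so is compact on $\cH^{P\vee P'}$.

The norm closure $\cA$ of $\sum_P\cA_P$ is therefore a separable $C^*$-algebra. Given $P$, fix a displacement orthogonal to $X^P$ that moves its clusters to distinct points. Let $D_d$ be the translation by $d$ times this displacement. The strong limit
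\begin{equation}
\pi_P(A)=\lim_{d\to\infty}D_d^\dagger AD_d \label{eq:pi}
\end{equation}
equals $A$ on $\cA_{P'}$ if $P'\le P$. It vanishes on all other $\cA_{P'}$, because a compact operator translated to infinity tends strongly to zero. Thus $\pi_P$ extends to a $*$-homomorphism from $\cA$ to the operators on $\cH^P$.

\subsection{Propagator and period-averaged contact}

Define
\begin{equation}
U=e^{-2\pi iH},\qquad \hat C_\alpha=\frac{1}{2\pi i}\,U^\dagger\frac{\partial U}{\partial\ln B_\alpha}.
\end{equation}
Let $U^P$ and $\hat C^P_\alpha$ be the same operators for $H^P$, the sum of the internal Hamiltonians of the clusters. We show that $U,\hat C_\alpha\in\cA$ and
\begin{equation}
\pi_P(U)=U^P,\qquad \pi_P(\hat C_\alpha)=\hat C_\alpha^P . \label{eq:piU}
\end{equation}

Fix $\eta$ with $\lambda>0$. Since $e^{-2\pi iH_0}=1$, the inverse Laplace transform of Eq.~\eqref{eq:R} is
\begin{equation}
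U=1+\frac1{2\pi i}\int_{\mathbb R+i\eta}\!dz\,e^{-2\pi iz}\,G\tau^\dagger\Gamma^{-1}\tau G . \label{eq:U}
\end{equation}
By Eq.~\eqref{eq:kato} the integral converges weakly, and its norm is at most a constant times $\sup_E\|\Gamma^{-1}\|$. The same is true for any bounded operator function in place of $\Gamma^{-1}$. Hence $U$ is differentiable in norm with respect to $\ln B_\alpha$, and inserting Eq.~\eqref{eq:neu} gives a norm-convergent series. Its terms have the integrands
\begin{equation}
G\tau_{\alpha_1}^\dagger T_{\alpha_1}W_{\alpha_1\alpha_2}T_{\alpha_2}\cdots T_{\alpha_k}\tau_{\alpha_k}G . \label{eq:term}
\end{equation}
We claim that such a term lies in $\cA_{P'}$, where the clusters of $P'$ are the connected components of the graph with edges $\alpha_1,\dots,\alpha_k$. The argument has three steps.

\emph{Energy window.} By Eq.~\eqref{eq:t}, $t_\alpha(\zeta)\to0$ as $|\mathrm{Re}\,\zeta|\to\infty$. With an arbitrarily small error in norm we may set $t_\alpha=0$ for $|\mathrm{Re}\,\zeta|>\Delta$. Each $T_\alpha$ is then a sum of at most $2\Delta+1$ terms, proportional to the projectors $\Pi_\epsilon^\alpha$ onto $h_\alpha=\epsilon$ with $|\epsilon-E|\le\Delta$.

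\emph{Truncation of the pair states.} At fixed $\Delta$, replace every $\tau_\alpha$ by $\tau_\alpha^M=\pi^{-1/2}\sum_{n\le M}\langle\phi_n|$. For the two outer factors, the Cauchy--Schwarz inequality in $n$ gives
\begin{equation}
\sum_\epsilon\int_{|E-\epsilon|\le\Delta}\!dE\,\|\Pi_\epsilon^\alpha(\tau_\alpha-\tau^M_\alpha)G\Psi\|^2=O(M^{-1})\|\Psi\|^2 .
\end{equation}
For the inner factors we use a known estimate~\cite{KochTataru}: every eigenfunction $F$ of the 2D oscillator satisfies $\sup|F|\le C_0\|F\|$, with $C_0$ independent of the energy. Expanding in the oscillator states of $v$, any $f$ in the range of $\Pi_\epsilon^\alpha$ obeys $\sup_y|f(y)|\le C_0\|f\|$. In the coordinates of Appendix~\ref{ap:A}, $\tau_\beta(\chi\otimes f)=\chi(-sy')f(cy')$. Hence
\begin{equation}
\|\tau_\beta(\chi\otimes f)\|\le C_0\|\chi\|\|f\|/s . \label{eq:small}
\end{equation}
In $\Pi^\alpha_\epsilon W_{\alpha\beta}\Pi^\beta_{\epsilon'}$ the truncation removes exactly the intermediate states with $H_0>\min(\epsilon,\epsilon')+2M+1$. The adjoint of the error maps $f$ to $\Pi^\beta_{\epsilon'}\tau_\beta(\chi\otimes f)$, with
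\begin{equation}
\chi=\frac1{\sqrt\pi}\sum_{n>M'}\frac{\phi_n}{2n+1+\epsilon-\bar z},\qquad M'\ge M-\Delta .
\end{equation}
By Eq.~\eqref{eq:small} this error is $O(M^{-1/2})$, uniformly in $E$. The truncated term therefore converges in norm as $M\to\infty$.

\emph{Integration over $z$.} Let $V^\alpha_{nm}=|\phi_n\rangle\langle\phi_m|\otimes1$. Then
\begin{equation}
\tau_\alpha^{M\dagger}T_\alpha\tau_\alpha^M=\frac1\pi\sum_{n,m\le M}V^\alpha_{nm}\,t_\alpha(z-H_0+2m+1),
\end{equation}
and $H_0V^\alpha_{nm}=V^\alpha_{nm}(H_0+2n-2m)$. Move all functions of $z-H_0$ to the right. The truncated integrand becomes a finite sum of products
\begin{equation*}
V^{\alpha_1}_{n_1m_1}\cdots V^{\alpha_k}_{n_km_k}\,F(z-H_0),
\end{equation*}
where $F$ is bounded and has compact support on the integration line. Since $H_0$ has integer spectrum, $\int e^{-2\pi iz}F(z-H_0)\,dz$ is a multiple of the identity. By Eq.~\eqref{eq:graded}, the remaining product lies in $\cA_{P'}$. This proves the claim.

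It follows that $U\in\cA$, and that $\pi_P$ keeps exactly the terms whose pairs all lie inside clusters of $P$. These terms sum to the propagator with the interactions between clusters switched off. That Hamiltonian is $H^P$ plus the oscillator on $\cH_P$. Indeed, products of cluster eigenstates and oscillator states are complete, and they satisfy Eq.~\eqref{eq:STM}, as one sees by projecting row $\alpha$ onto the oscillator states of the other clusters. The oscillator on $\cH_P$ has integer spectrum, so $\pi_P(U)=U^P$. Differentiating in norm gives $\hat C_\alpha\in\cA$ and the second part of Eq.~\eqref{eq:piU}.

It remains to identify $\hat C_\alpha$. Differentiating Eq.~\eqref{eq:R} between two eigenstates gives
\begin{equation}
\Big\langle\Psi_j,\frac{\partial R}{\partial\ln B_\alpha}\Psi_k\Big\rangle=\frac{\langle\xi_{j\alpha},\xi_{k\alpha}\rangle}{2\pi(E_j-z)(E_k-z)} . \label{eq:HF}
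\end{equation}
Insert this into Eq.~\eqref{eq:U} and take residues. Whenever $E_j-E_k$ is an integer, the result is
\begin{equation}
\langle\Psi_j,\hat C_\alpha\Psi_k\rangle=\delta_{E_j,E_k}\,\frac{\langle\xi_{j\alpha},\xi_{k\alpha}\rangle}{2\pi}. \label{eq:Cjk}
\end{equation}
In particular, the expectation value of $\hat C_w=\sum_\alpha w_\alpha\hat C_\alpha$ in an eigenstate is its contact $\cC_w$.

\section{Derivation of the limiting values}\label{ap:D}

\subsection{Splitting of a limit state}

Take a subsequence of the $\Psi_j$ with $E_j\to\theta$ modulo 1. Since $\cA$ is separable, we may assume that $\Omega(A)=\lim\langle\Psi_j,A\Psi_j\rangle$ exists for all $A\in\cA$. We claim that
\begin{equation}
\Omega(A)=\sum_P\Tr[\rho_P\,\pi_P(A)], \label{eq:split}
\end{equation}
with positive operators $\rho_P$ on $\cH^P$ whose traces sum to one.

Treat the partitions in order of increasing number of clusters. Suppose that the current remainder $\Omega'$ is positive and vanishes on all $\cA_{P'}$ treated before $P$. Its restriction to $\cA_P$ is a positive functional on compact operators, and so is given by a trace-class $\rho_P\ge0$. Let $Q\in\cA_P$ run through finite-rank projectors on $\cH^P$ that increase to the identity. By Eq.~\eqref{eq:graded},
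\begin{equation*}
\Omega'(AQ)=\Tr[\rho_P\,\pi_P(A)Q]
\end{equation*}
for all $A\in\cA$, and similarly for $QA$ and $QAQ$. Therefore
\begin{equation*}
\Omega'(A)-\Tr[\rho_P\,\pi_P(A)]=\lim_Q\Omega'\big[(1-Q)A(1-Q)\big].
\end{equation*}
This new remainder is positive, and it vanishes on $\cA_P$ and on all earlier $\cA_{P'}$. After the last partition nothing remains, which proves Eq.~\eqref{eq:split}.

The $\Psi_j$ tend weakly to zero, so $\rho_P=0$ for the partition with a single cluster. Furthermore, $\Tr(\rho_PA)\le\Omega(A)$ for positive $A\in\cA_P$. Hence $\rho_P$ is supported on states with the correct exchange symmetry inside each cluster.

Now put $u_\theta=e^{-2\pi i\theta}$. We have $\Omega[(U-u_\theta)^\dagger(U-u_\theta)]=0$, so each $\rho_P$ is supported on the eigenspace $U^P=u_\theta$. This eigenspace is spanned by cluster states with $e(q)=\theta$ modulo 1. Choose the eigenbasis of each cluster so that it diagonalizes $\cC_w$ within degenerate levels. By Eq.~\eqref{eq:Cjk}, $\hat C^P_w$ compressed to the eigenspace is then diagonal, with entries $\cC_w(q)$.

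Equation~\eqref{eq:split} with $A=\hat C_w$ is now Eq.~\eqref{eq:avg}. This proves part (ii) of Result 2. It also shows that every accumulation point of the $E_j$ modulo 1 is a cluster energy.

\subsection{Every cluster energy is reached}

Let $\Phi_q\in\cH^P$ be a cluster state with $e(q)=\theta$, and fix a normalized $\chi\in\cH_P$. The vectors $D_d(\Phi_q\otimes\chi)$ tend weakly to zero. By Eqs.~\eqref{eq:pi} and~\eqref{eq:piU}, their images under $U-u_\theta$ tend to zero in norm.

Apply the projector onto the physical exchange symmetry, which commutes with $U$. A permutation of identical atoms that preserves each cluster reproduces the vector with the correct sign. Any other permutation changes the displacement, so its overlap with the original vector vanishes as $d\to\infty$. The projected vectors therefore keep a norm bounded away from zero.

By Weyl's criterion, $u_\theta$ lies in the essential spectrum of $U$ on the physical subspace. Since the $\Psi_j$ diagonalize $U$, a subsequence has $E_j\to\theta$ modulo 1. This completes part (i).

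For $N=3$ the angular momentum can be prescribed. Let $\Phi_q$ be an $s$-wave dimer level, and let $\chi_m$ be the oscillator state of the third atom with angular momentum $L$ and radial quantum number $m$. With $Q=|\Phi_q\rangle\langle\Phi_q|\otimes1$, Eq.~\eqref{eq:graded} shows that $[U-\pi_P(U)]Q$ is compact. Hence $(U-u_\theta)\,\Phi_q\otimes\chi_m\to0$ as $m\to\infty$.

Exchanging the identical atoms leaves this vector unchanged if the dimer is the BB pair. Otherwise it produces a dimer in the other pair, and the overlap tends to zero by Eq.~\eqref{eq:graded}. Each $\mathcal E_n$ is thus reached, modulo 1, in every sector of fixed $L$.

\subsection{Generic scattering lengths}

At large negative $z$, the resolvent of each cluster is compact, self-adjoint and analytic in $b$. By Rellich's theorem~\cite{KatoBook}, the eigenvalues near any given level, together with orthonormal eigenvectors, can locally be chosen analytic in $b$. By Eq.~\eqref{eq:HF}, the slopes of the branches through a level are the eigenvalues of the quadratic form $-\cC_w$ on that level. Countably many such local branches cover the spectra of all clusters for all $b$. The cluster energies are finite sums of them.

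Take two such sums on a common interval, and an integer $n$. Either their difference equals $n$ identically, in which case their slopes agree, or it equals $n$ at only countably many $b$. Outside a countable set of $b$, all cluster states whose energies agree modulo 1 therefore have the same $\cC_w(q)$.

For such $b$, the average in Eq.~\eqref{eq:avg} reduces to a single cluster value. Conversely, by part (i) every $e(q)$ is approached by a subsequence, and by part (ii) the contacts along it converge to $\cC_w(q)$. The set of accumulation points is compact by Result 1, so the maximum in Eq.~\eqref{eq:limsup} is attained. This proves part (iii).

Result 3 follows by taking $w_\alpha=1$ for pairs of type $\sigma\sigma'$ and $w_\alpha=0$ otherwise. At fixed $L$, the value zero is an accumulation point because $\cD^{(n)}\to0$.

\section{Inequalities for the two-body contacts}\label{ap:E}

For $n\ge1$ write $\nu_n=\delta_n-n$ with $0<\delta_n<1$. The recurrence relation of $\psi$ gives
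\begin{align}
\psi(\nu_n)&=\psi(\delta_n)+\sum_{k=1}^n\frac1{k-\delta_n},\\
\psi'(\nu_n)&=\psi'(\delta_n)+\sum_{k=1}^n\frac1{(k-\delta_n)^2}.
\end{align}
On the positive axis $\psi$ increases and $\psi'$ decreases. Since $\psi(\nu_n)=\psi(\nu_0)$, the first line gives $\delta_n<\nu_0$, and also $\delta_n\to0$ as $n\to\infty$. The second line then gives $\psi'(\nu_n)>\psi'(\nu_0)$ and $\psi'(\nu_n)\to\infty$. Hence $\cC^{(n)}<\cC^{(0)}$ and $\cC^{(n)}\to0$.

The inequality $\psi'(\nu)e^{\psi(\nu)}<1$ for $\nu>0$ is known~\cite{EGP}, and we recall a short proof. The function $g=\psi'^2+\psi''$ vanishes at infinity and obeys
\begin{equation}
g(\nu)-g(\nu+1)=\frac{2}{\nu^2}\Big[\psi'(\nu)-\frac1\nu-\frac1{2\nu^2}\Big].
\end{equation}
The bracket is positive, because the trapezoidal rule overestimates $\int_\nu^\infty u^{-2}du$. Thus $g>0$, and $\psi'e^\psi$ increases strictly to its limit 1. Since $B=2e^{\psi(\nu_0)}$, this gives $\cC^{(0)}>B$ and Eq.~\eqref{eq:ratio}.

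\begin{thebibliography}{99}
\bibitem{Bayha} L. Bayha \emph{et al.}, Nature \textbf{587}, 583 (2020).
\bibitem{Tan} S. Tan, Ann. Phys. \textbf{323}, 2952 (2008); \textbf{323}, 2971 (2008).
\bibitem{WernerCastin} F. Werner and Y. Castin, Phys. Rev. A \textbf{86}, 013626 (2012); \textbf{86}, 053633 (2012).
\bibitem{Frohlich} B. Fr\"ohlich \emph{et al.}, Phys. Rev. Lett. \textbf{109}, 130403 (2012).
\bibitem{Zou} Y.-Q. Zou \emph{et al.}, Nat. Commun. \textbf{12}, 760 (2021).
\bibitem{Bellotti} F. F. Bellotti \emph{et al.}, New J. Phys. \textbf{16}, 013048 (2014).
\bibitem{Liu} X.-J. Liu, H. Hu, and P. D. Drummond, Phys. Rev. B \textbf{82}, 054524 (2010).
\bibitem{Bougas} G. Bougas, S. I. Mistakidis, P. Giannakeas, and P. Schmelcher, New J. Phys. \textbf{23}, 093022 (2021); arXiv:2105.05033.
\bibitem{Bougas2} G. Bougas, S. I. Mistakidis, P. Giannakeas, and P. Schmelcher, Phys. Rev. A \textbf{106}, 043323 (2022).
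\bibitem{DFT} G. F. Dell'Antonio, R. Figari, and A. Teta, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{60}, 253 (1994).
\bibitem{DR} J. Dimock and S. G. Rajeev, J. Phys. A \textbf{37}, 9157 (2004).
\bibitem{GQT} Y. Gu, J. Quastel, and L.-C. Tsai, Probab. Math. Phys. \textbf{2}, 179 (2021).
\bibitem{GH} M. Griesemer and M. Hofacker, Ann. Henri Poincar\'e \textbf{23}, 2769 (2022).
\bibitem{LiWang} X.-M. Li and T.-C. Wang, arXiv:2611.03191.
\bibitem{FS} R. L. Frank and R. Seiringer, arXiv:2611.06669.
\bibitem{Kato66} T. Kato, Math. Ann. \textbf{162}, 258 (1966).
\bibitem{IO} R. J. Iorio and M. O'Carroll, Commun. Math. Phys. \textbf{27}, 137 (1972).
\bibitem{Herz} C. Herz, C. R. Acad. Sci. Paris S\'er. A \textbf{271}, 491 (1970).
\bibitem{Weinstein} A. Weinstein, Duke Math. J. \textbf{44}, 883 (1977).
\bibitem{ABG} W. O. Amrein, A. Boutet de Monvel, and V. Georgescu, \emph{$C_0$-Groups, Commutator Methods and Spectral Theory of $N$-Body Hamiltonians} (Birkh\"auser, Basel, 1996).
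\bibitem{GI} V. Georgescu and A. Iftimovici, arXiv:1902.10026.
\bibitem{Lewin} M. Lewin, J. Funct. Anal. \textbf{260}, 3535 (2011).
\bibitem{Daily} K. M. Daily and D. Blume, Phys. Rev. A \textbf{81}, 053615 (2010).
\bibitem{Busch} T. Busch, B.-G. Englert, K. Rz\k{a}\.zewski, and M. Wilkens, Found. Phys. \textbf{28}, 549 (1998).
\bibitem{HS} H.-W. Hammer and D. T. Son, Phys. Rev. Lett. \textbf{93}, 250408 (2004).
\bibitem{Posilicano} A. Posilicano, J. Funct. Anal. \textbf{183}, 109 (2001).
\bibitem{KochTataru} H. Koch and D. Tataru, Duke Math. J. \textbf{128}, 369 (2005), Corollary 3.2 with $n=2$ and $p=\infty$.
\bibitem{KatoBook} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1976), Chap. VII.
\bibitem{EGP} N. Elezovi\'c, C. Giordano, and J. Pe\v{c}ari\'c, Math. Inequal. Appl. \textbf{3}, 239 (2000).
\end{thebibliography}

\end{document}
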